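\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Polynomial homotopy invariance of the algebraic $K$-theory of the ring of holomorphic functions on a Stein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Spec}{\operatorname{Spec}}
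\newcommand{\on}{\text{ on }}
\newcommand{\vtl}{$\vartriangleleft$\ }
\newcommand{\vtr}{\ $\vartriangleright$\medskip}

\begin{document}
\maketitle

The subject of this paper is the following theorem, in which $K_j$ denotes the algebraic $K$-groups of an abstract ring, the negative ones included.

\begin{thm}\label{main}
Let $A$ be either

{\rm(a)} the ring $\OO(X)$ of holomorphic functions on a finite-dimensional Stein manifold $X$, or

{\rm(b)} the product of an arbitrary family of regular Noetherian $\Q$-algebras of bounded Krull dimension.

\noindent Then $K_j(A)\to K_j(A[T_1,\dots,T_r])$ is an isomorphism for all $j\in\Z$ and $r\ge1$.
\end{thm}

A ring with this property is called \textit{$K$-regular}. The $K$-regularity of the ring of continuous functions on a compact space goes back to Rosenberg and to Friedlander and Walker. It was proved in general by Corti\~nas and Thom~\cite{CT} and extended by Aoki~\cite{Ao}. These proofs cut the space into closed pieces, which cannot be done with holomorphic functions. The classical method, d\'evissage, applies to regular Noetherian rings and, by a result of Antieau, Mathew and Morrow (recalled in~\cite[\S4]{Sa}), to stably coherent rings of finite weak dimension. It covers open Riemann surfaces. In higher dimensions one meets the rings~(b), and already a countable power of $\Q[[x,y]]$ is not stably coherent~\cite[Example~7.3.13]{Gl}. As far as we know, both cases of the theorem were open from dimension two on.

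We first show that the obstruction to $K$-regularity vanishes in high degrees. For this we use multiplier ideals as approximate roots of valuation ideals, an idea of Ein, Lazarsfeld and Smith~\cite{ELS}, and we follow Efimov's strategy~\cite{Ef} of trading the degree of a $K$-group for the coconnectivity of a dg algebra. We then descend to all degrees by adjoining transcendental constants. That such constants relate different degrees was shown for algebras essentially of finite type in~\cite[Theorem~0.2(b)]{CHWW}; here the mechanism is a residue computation on the projective line.

\medskip

1. We begin with notation and the known results that we need. Rings are commutative, except for the dg algebras of Section~5, and complexes are graded homologically. Put
\[
NK_j(A)=\ker\bigl(K_j(A[T])\xrightarrow{T=0}K_j(A)\bigr).
\]
A $\Q$-algebra with $NK_*(A)=0$ is $K$-regular~\cite[Theorem~0.1]{CHWW}. If $NK_*(A)=0$, then $NK_*(A[1/f])=0$ for every $f\in A$ (Vorst; see~\cite[\S V.8]{We}).

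For a finite sequence $u$ in $A$, let $K(A\on u)$ be the $K$-theory of perfect complexes supported on the zero set of $u$, and define $NK(A\on u)$ accordingly. We use the localization sequences and the projective bundle formula of~\cite{TT}, and the fact that $K$-theory commutes with filtered colimits. We also use \textit{excision}: if $A\to A'$ induces a quasi-isomorphism of the Koszul complexes of $u$, then it induces equivalences on $K(-\on u)$ and $NK(-\on u)$. Indeed, the Koszul complex generates the category in question, and its derived endomorphism algebra does not change.

Let $R=\kappa[x_1,\dots,x_n]$, where $\kappa$ is a field of characteristic zero. The \textit{multiplier ideals} $\J(I^c)$ of a non-zero ideal $I\subset R$ have the following properties~\cite[Chapter~9]{La}.

(M1) $I\subset\J(I)\subset\J(I^{1/M})^M$ for every integer $M\ge1$ (subadditivity).

(M2) The ideal $I$ has a reduction generated by $n+1$ elements $u_0,\dots,u_n$, and $\J(I^m)=\J((u)^m)$. For $m>n$ the Koszul complex of $u$ with terms $\bigwedge^pR^{n+1}\otimes\J(I^{m-p})$, $0\le p\le n+1$, is exact (the Skoda complex).

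(M3) Multiplier ideals commute with field extensions and smooth pullbacks. If $\mu$ is a divisorial valuation of log discrepancy $a$, then $\mu(g)>c\mu(I)-a$ for $g\in\J(I^c)$.

We also need the Brian\c con--Skoda theorem~\cite{LS}: in a regular ring of dimension $n+1$ the integral closure of $I^{m+n}$ lies in $I^m$.

A ring of the form $\prod_\la\kappa_\la[x_1,\dots,x_n]$, where $n\ge1$ and the $\kappa_\la$ are fields of characteristic zero, will be called a \textit{polynomial product in $n$ variables}. In Sections~2--4 we bound its weak dimension in terms of $n$. In Sections~5 and~6 we deduce that its groups $NK_j$ vanish, first for large $j$ and then for all $j$. Section~7 reduces Theorem~\ref{main} to this case.

\medskip

2. Until the end of Section~4, $A=\prod_\la R_\la$ is a polynomial product in $n$ variables. The partial derivatives $\partial^\alpha$ act on it factorwise. A finitely generated ideal $J\subset A$ is a product of ideals $J_\la$. We put $\J(J^c)=\prod_\la\J(J_\la^c)$, taking the factor to be zero when $J_\la=0$.

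Let $V$ be a valuation ring whose valuation $v$ has value group $\R$, and let $\varphi:A\to V$ be a homomorphism. Fix $s>0$ and $t\in V$ with $v(t)=s$. Let $V'$ be the completed valuation ring of the Gauss extension of $v$ to the field of rational functions in $z_1,\dots,z_n$. Taylor's formula gives a homomorphism
\[
\varphi':A\to V',\qquad \varphi'(a)=\sum_\alpha\varphi(\partial^\alpha a)\,(tz)^\alpha/\alpha!.
\]
We put
\[
w(a)=v(\varphi'(a))=\min_\alpha\bigl(v(\varphi(\partial^\alpha a))+s|\alpha|\bigr),\qquad
\fa_\sigma=\{a\in A: w(a)\ge\sigma\}.
\]
In particular $\fa_\sigma=A$ for $\sigma\le0$.

\begin{prop}\label{root}
Let $J\subset\fa_\sigma$ be a finitely generated ideal and let $c>0$ be rational. Then $\J(J^c)\subset\fa_{c\sigma-ns}$.
\end{prop}

\vtl Write $J=(f_1,\dots,f_r)$ and $c=p/q$, and let $g\in\J(J^c)$. Fix a multi-index $\beta$ and an integer $L\ge1$ with $Ls\ge\sigma$. With a new variable $\theta$, put
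\[
h=\theta^{|\beta|+n}\partial^\beta g,\qquad
\fc=\bigl(\theta^L,\ \theta^{|\alpha|}\partial^\alpha f_l:\ |\alpha|<L,\ l\le r\bigr)\subset A[\theta].
\]
We claim that $h^q$ is integral over $\fc^p$ in each $R_\la[\theta]$. We may assume $J_\la\ne0$.

It suffices to prove $\ord h\ge c\ord\fc$ for every morphism from a smooth pointed curve $Y$ over $\overline{\kappa_\la}$ to $\Spec R_\la[\theta]$. If $\theta$ vanishes on $Y$, so does $h$. Otherwise put $e=\ord\theta$. After a ramified covering we may assume that $c\ord\fc$ is an integer. Pull back by the smooth morphism $Y\times\mathbf A^n\to\mathbf A^n$ given by $x+y$, where $x$ is the given map on $Y$ and $y$ are the coordinates on $\mathbf A^n$. Let $\mu$ be the monomial valuation that gives weight $1$ to a local parameter of $Y$ and weight $e$ to each $y_i$. Its log discrepancy is $1+ne$, and
\[
\mu(f(x+y))=\min_\alpha(\ord\partial^\alpha f+e|\alpha|).
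\]
For $f=f_l$ this is at least $\ord\fc$. By (M3), $\mu(g(x+y))>c\ord\fc-1-ne$. Both sides are integers, so $\mu(g(x+y))\ge c\ord\fc-ne$. Hence $\ord h\ge c\ord\fc$, as claimed.

By the Brian\c con--Skoda theorem, $h^{qk}\in\fc^{pk-n}$ in each $R_\la[\theta]$ for all $k>n$. Since $h$ and the generators of $\fc$ are homogeneous in $\theta$, this inclusion holds in $A[\theta]$. Apply $\varphi$ and send $\theta$ to $t$. All the generators of $\fc$ get valuation at least $\sigma$, so
\[
qk\bigl(v(\varphi(\partial^\beta g))+s|\beta|+ns\bigr)\ge(pk-n)\sigma .
\]
It remains to let $k\to\infty$.\vtr

Fix an integer $M>n$, and put
\[
S_k=(M/n)^ks,\qquad \ell_0=s,\qquad \ell_{k+1}=(n+1)\ell_k+(M+1)ns.
\]
Thus $\ell_k\le C_{n,k}Ms$, with a constant depending only on $n$ and $k$.

\begin{prop}\label{ladder}
For every $A$-module $N$, every $\sigma\le S_k$ and every $j>kn$, the map $\Tor^A_j(N,\fa_\sigma)\to\Tor^A_j(N,\fa_{\sigma-\ell_k})$ is zero.
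\end{prop}

\vtl For $k=0$ we have $\fa_{\sigma-\ell_0}=A$. Assume the assertion for $k$, and let $\sigma\le S_{k+1}$. It is enough to show that for each finitely generated $J\subset\fa_\sigma$ the inclusion $J\to\fa_{\sigma-\ell_{k+1}}$ is zero on $\Tor_j$ for $j>(k+1)n$.

Choose $u_0,\dots,u_n\in A$ that generate a reduction of $\J(J^{1/M})$ in each factor, and put $\fj_m=\J((u)^m)$ and $\delta=\sigma/M-ns$. By (M1), (M2) and Proposition~\ref{root},
\[
J\subset\fj_M,\qquad u_i\in\fa_\delta,\qquad \fj_m\subset\fa_{m\delta-ns}.
\]

Let $G=A[U_0,\dots,U_n]$, and let $\fM=\bigoplus_{m\ge0}\fM_m$ be a graded $G$-module. The Koszul complex of the operators $U_i\otimes1-1\otimes U_i$ on $G\otimes_A\fM$ is a resolution of $\fM$. Its part of degree $M$ is the sum of the modules
\[
G_{M-p-m}\otimes\textstyle\bigwedge^pA^{n+1}\otimes\fM_m ,
\]
placed in homological degree $p$. The differential does not increase $p+m$. The associated graded piece with $p+m=i$ is a sum of copies of the degree $i$ part of the Koszul complex of $U$ on $\fM$. Let $C(\fM)$ be the subcomplex with $p+m\le n$. It is functorial in $\fM$, it lies in degrees $0,\dots,n$, and its terms are sums of copies of $\fM_0,\dots,\fM_n$. It has a natural augmentation $C(\fM)\to\fM_M$.

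Let $U_i$ act as $u_i$ on the graded modules
\[
\fj=\bigoplus_m\fj_m\subset\fM^{0}\subset\dots\subset\fM^{n+1},\qquad
\fM^i_m=\fa_{m\delta-ns-i\ell_k}.
\]
By (M2), $C(\fj)\to\fj_M$ is a quasi-isomorphism. Also $\fM^{n+1}_M=\fa_{\sigma-\ell_{k+1}}$. So in the derived category our inclusion factors through $C(\fM^0)\to C(\fM^{n+1})$.

For $m\le n$ we have $m\delta\le S_k$. By induction, each map $C(\fM^i)\to C(\fM^{i+1})$ is therefore termwise zero on $\Tor_{>kn}$. For $j>(k+1)n$ it follows that this map is zero on the associated graded of the natural filtration of $H_j(N\otimes^LC(\fM^i))$. The filtration has $n+1$ steps, so the composite of the $n+1$ maps is zero.\vtr

3. The error $\ell_k$ in Proposition~\ref{ladder} is small only when $s$ is small. We now use Taylor's formula to carry a class in $\Tor$ from $\varphi$ to $\varphi'$, with $s$ as small as we please. Put $d=n(2n+3)+1$.

\begin{prop}\label{almost}
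Let $\varphi:A\to V$ be as in Section~$2$, let $\fm$ be the maximal ideal of $V$, and let $0\ne\eta\in\fm$. Then $\fm\cdot\Tor^A_j(N,V/\eta V)=0$ for every $A$-module $N$ and every $j>d$.
\end{prop}

\vtl Normalize $v$ so that $v(\eta)=1$, and put $\bar V=V/\eta V$. Let
\[
E=H^n_{(y)}(\bar V[y_1,\dots,y_n])
\]
be the top local cohomology module. It is the union of the submodules $E_q\cong\bar V[y]/(y_1^q,\dots,y_n^q)$ annihilated by all $y_i^q$. Let $a\in A$ act on $E$ as $\sum\varphi(\partial^\alpha a)y^\alpha/\alpha!$. The Koszul complex of $y$ is an exact sequence of $A\otimes V$-modules
\[
0\to\bar V\to E\to E^n\to\dots\to E\to0 .
\]
Since $\fm=\fm^2$, it suffices to show that $\fm$ annihilates $\Tor_j(N,E)$ for $j>d$.

Let $F$ be a free resolution of $N$. A class $\zeta\in\Tor_j(N,E)$ is represented by a cycle in $E_q\otimes P$, where $P\subset F$ is a subcomplex spanned by finitely many basis elements. Take a large $M$, and apply the constructions of Section~2 with $s=M^{-2}$. Put $\bar V'=V'/\eta V'$ and $y'=y-tz$. We have $t^{M^2}=0$ in $\bar V'$. Hence $E'=E\otimes_VV'$ is also the top local cohomology of $\bar V'[y']$ with support in $(y')$, and $E_q\otimes V'$ lies in the submodule $E''\subset E'$ annihilated by all $(y'_i)^{q'}$, where $q'=q+M^2$. An element $a\in A$ acts on $E''$ as $\sum\varphi'(\partial^\alpha a)(y')^\alpha/\alpha!$.

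Consider $B=A[y']/((y'_1)^{q'},\dots,(y'_n)^{q'})$ as an $A$-bimodule, with the usual left action and with the right action given by Taylor expansion. It is free on each side, and $E''\cong\bar V'\otimes_{\varphi'}B$. So $B\otimes_AF$ is a free resolution of $N'=B\otimes_AN$, with the finite free subcomplex $Q=B\otimes_AP$. The image of $\zeta$ in $\Tor_j(N,E')$ lies in the image of
\begin{equation}\label{comp}
H_j(\bar V'\otimes_{\varphi'}Q)\to\Tor_j(N',\bar V')\to\Tor_j(N,E').
\end{equation}
The rank $r$ of $Q_j$ is $O(M^{2n})$. Put $k=2n+3$. Then $S_k=M^{2n+1}/n^k$, so $r+1\le S_k$ for large $M$, while $\ell:=\ell_k\le C_{n,k}/M$.

We next find convenient generators of the first group in~(\ref{comp}). Apply Gaussian elimination over $V'$ to the matrix of the differential $\mathrm d:Q_j\to Q_{j-1}$. Always choose a pivot of least valuation, and stop when all remaining entries are divisible by $\eta$. After renumbering, the pivots are $p_l=\varphi'(\Delta_l)/\varphi'(\Delta_{l-1})$ for $1\le l\le e$, where the $\Delta_l\in A$ are the leading principal minors and $\Delta_0=1$. Since $v(p_l)<1$, we have $w(\Delta_l)\le r$. The column operations produce a basis $b_1,\dots,b_r$ of $V'\otimes Q_j$. The vectors $\mathrm db_l/p_l$ with $l\le e$ are part of a basis, and $\mathrm db_l$ is divisible by $\eta$ for $l>e$. So the cycles modulo $\eta$ are generated by the vectors $(\eta/p_l)b_l$ for $l\le e$ and $b_l$ for $l>e$. By Cramer's rule, $\varphi'(\Delta_{\min(l-1,e)})b_l$ has its coordinates in $\varphi'(A)$. Thus each generator has the form $\gamma\varphi'(b)$, where $b\in Q_j$ and $\gamma$ is a scalar with $\sigma:=-v(\gamma)\le r$.

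For such a generator, $b\in\fa_\sigma Q_j$ and $\mathrm db\in\fa_{\sigma+1}Q_{j-1}$. Its class in $\Tor_j(N',\bar V')$ therefore comes from $\Tor_j(N',\fa_\sigma/\fa_{\sigma+1})$ under the map $\gamma\varphi'$. If $\pi\in V$ has valuation $2\ell$, then $\pi\gamma\varphi'$ factors through
\[
\fa_\sigma/\fa_{\sigma+1}\to\fa_{\sigma-2\ell}/\fa_{\sigma+1-2\ell}.
\]
This map is zero on $\Tor_j$ for $j>kn+1=d$. Indeed, by Proposition~\ref{ladder}, the first shift by $\ell$ kills the boundary of a class in $\Tor_{j-1}(N',\fa_{\sigma+1})$. The class then lifts to $\Tor_j(N',\fa_{\sigma-\ell})$, and the second shift kills the lift.

So $\pi$ annihilates the image of~(\ref{comp}). As $V'$ is faithfully flat over $V$, we get $\pi\zeta=0$. Finally, $v(\pi)\to0$ as $M\to\infty$.\vtr

\begin{cor}\label{val}
Every valuation ring $W$ that is an $A$-algebra has flat dimension at most $d$ over $A$.
\end{cor}

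\vtl Fix $N$ and $j>d$. If $W$ has rank at most one, it has a faithfully flat extension $V$ with value group $\R$. If $W$ is a field, then $\Tor_j(N,V/\eta V)=\Tor_j(N,W)\otimes_WV/\eta V$, and Proposition~\ref{almost} gives $\Tor_j(N,W)=0$.

Let $W$ have rank one, and put $H=\Tor_j(N,V)$. By the case of fields, $H$ is a torsion module. Its $\eta$-torsion is a quotient of $\Tor_{j+1}(N,V/\eta V)$, so $\fm H=0$. Then $H=H/\fm H$ embeds in $\Tor_j(N,V/\fm)=0$.

For arbitrary rank we argue as Bhatt and Mathew do in~\cite{BM}. Suppose that $0\ne\zeta\in\Tor_j(N,W)$. Since $\Tor$ commutes with filtered colimits, there is a largest prime $\fp$ such that $\zeta$ survives in $W/\fp$. Replace $W$ by $W/\fp$. Likewise there is a smallest prime at which $\zeta$ survives localization, and we localize there. By the cases already treated, $W$ still has a non-zero non-maximal prime $\mathfrak q$. Now $\zeta$ dies in both $W_{\mathfrak q}$ and $W/\mathfrak q$. This contradicts the exact sequence
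\[
0\to W\to W_{\mathfrak q}\oplus W/\mathfrak q\to W_{\mathfrak q}/\mathfrak qW_{\mathfrak q}\to0,
\]
because $\Tor_{j+1}$ of the field on the right is zero.\vtr

4. We pass from valuation rings to arbitrary modules.

\begin{thm}\label{wdim}
A polynomial product in $n$ variables has weak dimension at most $2d+1$.
\end{thm}

\vtl Let $C$ be the tensor product of free resolutions of two $A$-modules, and let $i>2d+1$. A valuation ring has weak dimension at most one. So Corollary~\ref{val} gives $H_j(C\otimes W)=0$ for all $j\ge i$ and all valuation rings $W$ over $A$.

Consider the subcomplexes of $C$ spanned by finitely many basis elements. We claim that each such $P$ lies in another one, $P'$, such that $H_j(P\otimes W)\to H_j(P'\otimes W)$ is zero for all $j\ge i$ and all $W$. Otherwise, for every $P'\supset P$ there are a valuation ring $W_{P'}$ and a cycle in $P\otimes W_{P'}$, of degree at least $i$, that does not bound in $P'\otimes W_{P'}$. Take an ultrafilter on the directed set of all $P'$ that contains its tails. The ultraproduct $W$ is a valuation ring, and the chosen cycles define a cycle in $P\otimes W$. This cycle bounds in $P''\otimes W$ for some $P''$. Then the cycle chosen for some $P'\supset P''$ bounds in $P''\otimes W_{P'}$, which is a contradiction.

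Given a cycle of $C$ of degree $i$, choose $P_0$ containing it, and construct $P_0\subset\dots\subset P_{n+1}$ by the claim. We show that $H_i(P_0)\to H_i(P_{n+1})$ is zero. This can be checked over each factor $R_\la$ separately.

Choose a projective birational morphism $Y\to\Spec R_\la$, with $Y$ smooth, on which all non-zero ideals of minors of the differentials of the $P_l$ become invertible. On $Y$ the differentials are locally diagonalizable. So the homology sheaves $\mathcal H_j(P_l\otimes\OO_Y)$ have local projective dimension at most one, and their associated points have codimension at most one. The local rings at these points are valuation rings. Hence each inclusion $P_l\to P_{l+1}$ is zero on $\mathcal H_j$ for $j\ge i$.

Since $R\Gamma(Y,\OO_Y)=R_\la$, the group $H_i(P_l\otimes R_\la)$ has a natural filtration whose quotients are subquotients of $H^p(Y,\mathcal H_{i+p})$, $0\le p\le n$. Each inclusion is zero on these quotients. So the composite of $n+1$ inclusions is zero.\vtr

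5. In this section $A$ is any $\Q$-algebra of finite weak dimension $D$. Efimov's estimates~\cite{Ef} concern categories with a t-structure. The perfect complexes over $A$ need not have one, so we prove what we need in full.

\begin{thm}\label{high}
$NK_j(A)=0$ for $j\ge D+3$.
\end{thm}

Associative dg algebras and their modules are taken up to quasi-isomorphism, in the $\infty$-categorical sense, and tensor products are derived. We write $Y\le b$ if $H_i(Y)=0$ for $i>b$. A dg $\Q$-algebra $\La$ is \textit{coconnected} if $\La\le0$ and $H_0(\La)=\Q$. In that case $(\La/\Q)[1]\le0$, and the normalized bar construction shows that
\begin{equation}\label{bar}
Y\le b,\quad Y'\le b'\quad\Longrightarrow\quad Y\otimes_\La Y'\le b+b' .
\end{equation}
A morphism of coconnected algebras has \textit{level} $m\ge1$ if its cone is $\le-m$. It is \textit{split} if it has a left inverse.

Let $\La$ be coconnected and put $B=A\otimes\La$. The category of all $B$-modules has a t-structure whose connective part is generated by $B$ under colimits and extensions. Its coconnective part consists of the modules $Y\le0$. We write $Y\ge a$ for connectivity in this t-structure, which does not mean that the homology vanishes below $a$. We write $Y\in[a,b]$ if $Y\ge a$ and $Y\le b$. Every perfect module lies in some $[a,b]$. By~(\ref{bar}), extension of scalars along a morphism of coconnected algebras is t-exact.

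\begin{prop}\label{approx}
If $Y\in[a,b]$, then every map from a perfect $B$-module to $Y$ factors through a perfect module in $[a,b+D]$.
\end{prop}

\vtl Let $\mathcal E$ be the class of modules $Y$ with the stated factorization property. It is closed under filtered colimits. It is also closed under extensions. Indeed, let $Y'\to Y\to Y''$ be a triangle with $Y',Y''\in\mathcal E$, and let $P\to Y$ be a map with $P$ perfect. Factor $P\to Y''$ through a perfect $Z''\in[a,b+D]$. Factor the induced map $\cone(P\to Z'')\to Y'[1]$ through $Z'[1]$, with $Z'\in[a,b+D]$ perfect. Then $P\to Y$ factors through $\fib(Z''\to Z'[1])$.

By Lazard's theorem, $\mathcal E$ contains $(F\otimes\La)[i]$ for every flat $A$-module $F$ and $a\le i\le b+D$. Hence it contains $(N\otimes\La)[i]$ for every $A$-module $N$ and $a\le i\le b$.

It remains to show that each $Y\in[0,0]$ is a filtered colimit of finite extensions of modules $N\otimes\La$. Put $Y_0=Y$ and $Y_{k+1}=\cone(H_0(Y_k)\otimes\La\to Y_k)$. Each $Y_k$ lies in $[0,0]$, and the maps $Y_k\to Y_{k+1}$ are zero on $H_0$. So their colimit is both $\ge0$ and $\le-1$, and hence is zero. Thus $Y$ is the colimit of the modules $\fib(Y\to Y_k)$, which have the required form.\vtr

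\begin{prop}\label{kzero}
If $i:\La\to\La'$ is split and has level $m\ge D+3$, then the map $K_0(A\otimes\La)\to K_0(A\otimes\La')$ is surjective.
\end{prop}

\vtl Let $\rho$ be a left inverse of $i$, and put $I=\fib(\rho)$, so that $I\le-m$. Write $i^*$ and $\rho^*$ for extension of scalars. For an $A\otimes\La'$-module $Y\le b$, the fibre $Y\otimes_{\La'}I$ of $Y\to\rho^*Y$ is $\le b-m$. So the top homology of $Y$ embeds in that of $\rho^*Y$. As $\rho^*$ is t-exact, it follows that
\begin{equation}\label{refl}
Y\le b,\quad\rho^*Y\ge c\quad\Longrightarrow\quad Y\ge c .
\end{equation}

Let $Y\in[a,b]$ be perfect over $A\otimes\La'$. We prove by induction on $b-a$ that $[Y]$ lies in the image. If $b<a$, then $Y=0$. Otherwise put
\[
P=\rho^*Y,\qquad c=a+m-2,\qquad U=\tau_{\le c}P,\qquad U'=\tau_{>c}P.
\]
The map $i^*U\to\rho^*i^*U=U$ has cone $\le c-m+1=a-1$. Since $Y\ge a$, the composite $Y\to P\to U$ lifts to a map $f:Y\to i^*U$. By construction, $\rho^*f$ is the truncation map.

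The module $U'\in[c+1,b]$ is a filtered colimit of perfect modules, and $Y$ is compact. By Proposition~\ref{approx}, there is a map $Z\to U'$, with $Z\in[c+1,b+D]$ perfect, such that $Y\to i^*U\to i^*U'[1]$ factors through $i^*Z[1]$. The perfect module $P'=\cone(Z\to P)$ is the fibre product of $U$ and $Z[1]$ over $U'[1]$. Hence $f$ lifts to a map $Y\to i^*P'$. Let $Y_1$ be its fibre.

We have $P'\le b+D+1$, so $Y_1\le b+D$. The maps $P\to P'\to U$ give a triangle
\[
\rho^*Y_1\to U'\to\cone(Z\to U'),
\]
whose last two terms are $\ge c+1$. So $\rho^*Y_1\ge c$, and $Y_1\ge c$ by~(\ref{refl}). Now $[Y]=[Y_1]+i^*[P']$ and $(b+D)-c\le b-a-1$, so the induction hypothesis applies to $Y_1$.\vtr

\noindent\textit{Proof of Theorem~\ref{high}.} \vtl Put $E(\La)=K(A\otimes\La)$, and let $E(\La'/\La)$ be the cofibre of $E(\La)\to E(\La')$. The functor $E$ comes from a localizing invariant and commutes with filtered colimits. We use the theorem of Land and Tamme~\cite[Theorem~1.3]{LT}: for a pullback $\La''=\La_1\times_{\La'}\La_2$ of ring spectra, the maps $\La_1,\La_2\to\La'$ factor compatibly through a ring spectrum $C$ such that every localizing invariant sends the square $(\La'',\La_1,\La_2,C)$ to a pullback. As a square of spectra, it is the canonical one with $C=\La_1\otimes_{\La''}\La_2$.

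Let $\La\to\La'$ have level $m$ and fibre $I$, so that $I\le-m-1$. Apply this theorem to $\La''=\La\times_{\La'}\La$. The algebra $\La''$ is coconnected, and the diagonal $\La\to\La''$ is split of level $m+1$. The pullback square gives
\begin{equation}\label{shift}
E(C/\La)\simeq\Sigma E(\La''/\La).
\end{equation}
The pushout of the complexes $\La\leftarrow\La''\to\La$ is $\La'$. Hence the map of complexes $C\to\La'$ has a section through which $\La\to C$ factors. The cone of this section is $I[1]\otimes_{\La''}I[1]$, which is $\le-2m$ by~(\ref{bar}). So $C$ is coconnected, and $C\to\La'$ has level $2m-1$, in particular level $m$.

We may therefore repeat the construction with $C$ in place of $\La$. We get a sequence $\La=C_0\to C_1\to C_2\to\cdots$ of algebras over $\La'$. Its colimit is $\La'$, because each transition map factors through a section of $C_{k+1}\to\La'$. Applying~(\ref{shift}) at every step gives the following implication.

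\textit{If $\pi_{j-1}E(-/-)$ vanishes for all split morphisms of level $m+1$, then $\pi_jE(-/-)$ vanishes for all morphisms of level $m$.}

Let $j\ge D+2$. By Proposition~\ref{kzero}, $\pi_0E(-/-)$ vanishes for split morphisms of level $j+1$. Using the implication $j$ times, we find that $\pi_jE(-/-)$ vanishes for all morphisms of level $1$. We apply this to $\Q\to\Q[\varepsilon]$, where $\varepsilon$ has degree $-1$ and square zero.

The perfect complexes on $\PP^1_A$ supported at $\infty$ are generated by $\OO_\infty$, whose endomorphism algebra is $A\otimes\Q[\varepsilon]$. So $K_j(A)\to K_j(\PP^1_A\on\infty)$ is surjective. The direct image to $\Spec A$ is a left inverse of this map, and hence $K_j(\PP^1_A\on\infty)\to K_j(\PP^1_A)$ is injective. By localization, $K_{j+1}(\PP^1_A)\to K_{j+1}(A[T])$ is surjective. By the projective bundle formula its image is $K_{j+1}(A)$. Thus $NK_{j+1}(A)=0$.\vtr

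6. We now lower the degree. For a unit $f$ we write $\{f\}$ for its class in $K_1$.

\begin{prop}\label{res}
Let $B$ be a ring and let $\xi\in NK_j(B)$. If $\xi\cdot\{1-z\}=0$ in $K_{j+1}(B[[z]][T])$, then $\xi=0$.
\end{prop}

\vtl Let $\PP$ be the projective line over $B[T]$ with coordinate $z$. The substitution $T\mapsto T/z$ takes $\xi$ to a class $\xi'\in K_j(\PP\setminus\{0\})$. Put
\[
\omega=\xi'\cdot\{1-z\}\in K_{j+1}(\PP\setminus\{0,1,\infty\}).
\]
Define the residue of $\omega$ at each of the three sections by taking its boundary in $K$-theory with supports and then the direct image in $K_j(B[T])$. By the exactness of the localization sequence, the three residues have sum zero.

By excision, the boundary at $0$ can be computed from the image of $\omega$ in $K_{j+1}(B[[z]][T][1/z])$. This image is obtained from $\xi\cdot\{1-z\}=0$ by the substitution $T\mapsto T/z$. So the residue at $0$ vanishes.

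The boundary map at $1$ and $\infty$ is linear over $K_*(\PP\setminus\{0\})$, and it sends $\{1-z\}$ to $\pm([\OO_1]-[\OO_\infty])$. The restriction of $\xi'$ to $z=1$ is $\xi$, and its restriction to $z=\infty$ is $\xi|_{T=0}=0$. By the projection formula, the other two residues add up to $\pm\xi$. Hence $\xi=0$.\vtr

\begin{thm}\label{all}
If $A$ is a polynomial product, then $NK_j(A)=0$ for all $j\in\Z$.
\end{thm}

\vtl Fix the number $n$ of variables. By Theorems~\ref{wdim} and~\ref{high}, the assertion holds for all polynomial products in $n$ variables when $j\ge2d+4$. Suppose that it holds for all of them in degree $j+1$. Let $A=\prod\kappa_\la[x]$ and $\xi\in NK_j(A)$.

The ring $A'=\prod\kappa_\la(t)[x]$ is again a polynomial product in $n$ variables. So $\xi\cdot\{t\}=0$ in $NK_{j+1}(A')$. There are two $A$-algebra homomorphisms $A'\to A'[[z]]$: the inclusion, and the one given in each factor by $t\mapsto t(1-z)$. Applying both to this relation and subtracting, we get $\xi\cdot\{1-z\}=0$ in $K_{j+1}(A'[[z]][T])$. By Proposition~\ref{res}, $\xi$ vanishes in $NK_j(A')$.

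Then $\xi$ already vanishes over a finitely presented $A$-algebra $A_1$ that maps to $A'$. In each factor, the images of the generators of $A_1$ involve only finitely many rational functions of $t$. We specialize $t$ to an element of $\kappa_\la$ that is not a pole of any of them. This gives an $A$-algebra homomorphism $A_1\to A$. Hence $\xi=0$.\vtr

7. It remains to reduce Theorem~\ref{main} to polynomial products. Let $A$ be as in that theorem. In case~(b), write $A=\prod R_\la$ and let $X$ be the disjoint union of the schemes $\Spec R_\la$. In both cases $A=\Gamma(X,\OO)$.

Call a sequence $u=(u_1,\dots,u_c)$ in $A$ \textit{regular} if in every local ring of $X$ each $u_i$ is a non-zero-divisor modulo the preceding ones. Units are allowed. The Koszul complex of such a sequence is a resolution of $A/(u)=\Gamma(X,\OO/(u))$; in case~(a) this follows from Cartan's Theorem~B. Let $Z_\mu$ be the irreducible components of the zero set of $u$. Let $S$ be the multiplicative set of those $f\in A$ that do not vanish identically on any $Z_\mu$. Since $\OO/(u)$ is Cohen--Macaulay, $(u,f)$ is regular for every $f\in S$.

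\begin{prop}\label{gen}
$NK_*(S^{-1}A\on u)=0$.
\end{prop}

\vtl We may assume that the zero set of $u$ is not empty. Let $L_\mu$ be the localization of $A$ at the prime ideal of functions vanishing on $Z_\mu$. We first check that $L_\mu$ is a regular Noetherian local ring with system of parameters $u$, and that
\begin{equation}\label{prod}
S^{-1}A/(u)\cong\prod_\mu L_\mu/(u).
\end{equation}
In case~(b) this holds factor by factor: the total ring of fractions of a Cohen--Macaulay ring is the product of its localizations at the minimal primes.

In case~(a), choose $z_\mu\in Z_\mu$ lying on no other component. By Theorem~A, $\OO_{X,z_\mu}$ is faithfully flat over the localization of $A$ at $z_\mu$. That localization is therefore regular Noetherian, and so is its further localization $L_\mu$. The sequence $u$ is regular in $L_\mu$, and it generates an ideal primary to the maximal ideal by the local Nullstellensatz.

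Suppose that $a\in A$ vanishes in every $L_\mu/(u)$. Then the coherent ideal sheaf $((u):a)$ is the unit ideal at some point of each $Z_\mu$. These points form a discrete set, so by Theorem~B this sheaf has a section $f$ equal to $1$ at all of them. Then $f\in S$ and $fa\in(u)$. This proves that the map~(\ref{prod}) is injective.

For surjectivity, take elements $a_\mu/b_\mu\in L_\mu$. The sections of $\OO/(u)$ supported in $Z_\mu$ form a coherent subsheaf. By Theorem~A it has a global section $e_\mu$ with $e_\mu(z_\mu)\ne0$. The locally finite sums $\sum e_\mu a_\mu$ and $\sum e_\mu b_\mu$ lift to elements $a\in A$ and $b\in S$. The fraction $a/b$ has the prescribed image in each $L_\mu/(u)$.

By~(\ref{prod}) and excision we may replace $S^{-1}A$ by the product of the completions of the $L_\mu$. By Cohen's theorem this product is
\[
\widehat A=\prod_\mu\kappa_\mu[[x_1,\dots,x_c]].
\]
If $c=0$, it is a retract of a polynomial product, and Theorem~\ref{all} applies. If $c\ge1$, put $A_0=\prod\kappa_\mu[x_1,\dots,x_c]$. Truncating the series $u_i$ at sufficiently high order in each factor, we get a sequence $u'$ in $A_0$ with $u'\widehat A=u\widehat A$. In each factor the origin is an isolated zero of $u'$. Choose $e\in A_0$ whose class modulo $(u')$ is, in each factor, the idempotent of this point. The Koszul homology of $u'$ is annihilated by $(u')$, so inverting $e$ selects its part at the origin in each factor. Thus $A_0[1/e]\to\widehat A$ induces a quasi-isomorphism of the Koszul complexes of $u'$, and
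\[
NK_*(\widehat A\on u)\cong NK_*(A_0[1/e]\on u').
\]
By Theorem~\ref{all}, $NK_*(A_0[1/f])=0$ for every $f\in A_0$. The localization sequences now show that the group on the right is zero.\vtr

We prove by descending induction on $c$ that $NK_*(A\on u)=0$ for every regular sequence $u$ of length $c$. If $c>\dim X$, then $A/(u)=0$ and there is nothing to prove. In general there is a fibre sequence
\[
\varinjlim_{f\in S}NK(A\on(u,f))\to NK(A\on u)\to NK(S^{-1}A\on u).
\]
Its first term vanishes by the induction hypothesis and its last term by Proposition~\ref{gen}. For $c=0$ we obtain $NK_*(A)=0$. This completes the proof of Theorem~\ref{main}.

\begin{cor}
Let $A$ be a ring as in Theorem~\ref{main}, or the ring of complex-valued real analytic functions on a second countable real analytic manifold. Then $A$ is $K$-regular, and every finitely generated projective $A[T_1,\dots,T_r]$-module is stably isomorphic to one extended from $A$. Moreover, the Hochschild--Kostant--Rosenberg theorem holds for the abstract ring $A$:
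\[
HH_j(A/\Q)\cong\Omega^j_{A/\Q}\qquad(j\ge0).
\]
\end{cor}

\vtl A real analytic manifold has a basis of Stein neighbourhoods in a complexification~\cite{Gr}. So its ring of functions is a filtered colimit of rings of type~(a), and it is $K$-regular as well. The assertion about modules is $K$-regularity in degree zero. For any $\Q$-algebra $A$, the components of $HH_j(A/\Q)$ in the Hodge decomposition other than $\Omega^j_{A/\Q}$ are direct summands of $NK_{j+1}(A)$, by~\cite[Theorem~0.4]{CHWW}. Here they are therefore zero.\vtr

In particular, all finitely generated projective modules over $\OO(\mathbf C^n)[T_1,\dots,T_r]$ are stably free, since holomorphic vector bundles on $\mathbf C^n$ are trivial. This is the stable form of the Quillen--Suslin theorem with holomorphic parameters. The argument does not decide whether these modules are free.

\end{document}
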